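\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\IP}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Short proofs of stability and uniqueness for surface tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kousholt proved that the surface tensors up to rank $s$ determine a full-dimensional convex body in $\R^n$ up to a translation and a Hausdorff error of order $s^{-(1-\varepsilon)/(4n)}$. We give a short proof, with explicit constants and the better order $s^{-1/(2n+2)}$. It combines a Bernstein polynomial with an estimate for parallel sections, and it quotes no approximation or stability theorem. The same two lemmas give consistency of reconstruction from noisy data under weaker assumptions on the noise. We also shorten the proof that $m-n+2$ is the optimal rank for determining polytopes with $m$ facets.
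\end{abstract}

\section{Introduction}

The surface tensors of a convex body are the normalized moments of its surface area measure. They serve as shape descriptors, and since only finitely many can be measured, one wants to know how closely the tensors up to a given rank $s$ fix the body up to translation.

Kousholt and Kiderlen \cite{KK} studied this question and gave reconstruction algorithms in the plane. Kousholt \cite{Kou} treated all dimensions. Her main estimate \cite[Thms.~4.5 and~5.5]{Kou} says that if $K_0\subseteq\R^n$ has interior points and $K_1$ has the same surface tensors up to rank $s\ge2$, then their Hausdorff distance modulo translations satisfies
\begin{equation}\label{old}
\delta^t(K_0,K_1)\le c\,s^{-\frac{1-\varepsilon}{4n}},\qquad 0<\varepsilon<1,
\end{equation}
where $c$ depends only on $n$, $\varepsilon$ and the tensor of rank $2$. Her proof bounds the Dudley distance of the surface area measures with a kernel expanded in spherical harmonics, passes to the Prokhorov distance, bounds the inradii and circumradii, and then invokes a stability theorem for Minkowski's problem.

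The shortest route to \eqref{old} that we know from the literature combines Jackson's theorem on the sphere with one of the stability theorems of Hug and Schneider \cite{HS}, Abdallah and M\'erigot \cite{AM}, or B\"or\"oczky, Machado and Ramos \cite{BMR}. An \cite{An} follows it to compare the ball with polytopes built from spherical designs. This route gives better rates than ours, up to $s^{-1/(n-1)}$, but the geometric difficulty stays inside the quoted theorem. The results of \cite{HS,AM} rest on Diskant's inequality \cite{Dis}, whose usual proof needs inner parallel bodies and a consequence of the Aleksandrov--Fenchel inequality. Those of \cite{BMR} rest on quantitative Brunn--Minkowski and isoperimetric inequalities.

Our aim is a short proof that includes this geometric step. It consists of two lemmas. Lemma~\ref{bernstein} approximates a support function by a polynomial through a variance computation. Lemma~\ref{sections} compares two support functions in one direction at a time, using only the ordinary Brunn--Minkowski inequality for parallel sections. Together with a bound for the diameter, they give \eqref{old} with the larger exponent $1/(2n+2)$ (Theorems~\ref{stability} and~\ref{main}). No spherical harmonics, metrics on measures or inradius estimates are needed. The two lemmas also cover noisy data (Corollary~\ref{consistency}).

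Both lemmas have classical origins. The first adapts Bernstein's proof of the Weierstrass theorem \cite{Ber} to the sphere. In the second, the matching of sections by volume and the use of centroids come from the Kneser--S\"uss proof of the Brunn--Minkowski theorem, see \cite{KS} and \cite[Sec.~7.1]{Sch}. Groemer \cite{Gro} made that proof quantitative, with the same exponent $1/(n+1)$ as in Lemma~\ref{sections}, so we claim no novelty for this type of estimate. That it suffices to test the measures against support functions was observed in \cite{HS,AM}. Our contribution is the short derivation, from a single one-sided hypothesis and without normalizing volumes, and its direct use for surface tensors.

Kousholt also proved that a polytope with $m$ facets is determined by its surface tensors up to rank $m-n+2$, and that this rank is optimal \cite[Thm.~3.2]{Kou}. In Theorem~\ref{uniqueness} we keep her ideas of integrating nonnegative polynomials and of comparing a regular polygon with a circle. One product replaces her three kinds of polynomials, and one explicit example replaces her induction on the dimension.

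Section~\ref{sec:prelim} lists the textbook facts that we use. Section~\ref{sec:unique}, which is independent of the later ones, treats uniqueness. The main estimate is proved in Sections~\ref{sec:stab} and~\ref{sec:exact}, and noise is added in Section~\ref{sec:noise}.

\section{Notation and preliminaries}\label{sec:prelim}

Let $n\ge2$, and let $\omega_n$ be the area of the unit sphere $S^{n-1}$. We write $\K^n$ for the nonempty compact convex subsets of $\R^n$, $\K^n_n$ for those with interior points, and $\K^n(r,R)$ for those lying between two concentric balls of radii $0<r<R$. A body $K$ has volume $V(K)$, diameter $D(K)$ and support function $h_K\colon\R^n\to\R$. If $0\in K$, then $h_K$ is $D(K)$-Lipschitz. The translative Hausdorff distance is
\[
\delta^t(K,L)=\inf_{z\in\R^n}\,\max_{u\in S^{n-1}}|h_K(u)-h_{L+z}(u)|.
\]

The surface area measure of $K$ is denoted by $S_K$ and its total mass by $S(K)$. If $K$ lies in a hyperplane with unit normal $v$ and has $(n-1)$-volume $a$, then $S_K=a(\delta_v+\delta_{-v})$. If $K\in\K^n_n$, then $S_K$ is not concentrated on a great subsphere. The surface tensor of rank $j$ is
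\[
\Phi^j_{n-1}(K)=\frac1{j!\,\omega_{j+1}}\int_{S^{n-1}}u^{\otimes j}\,S_K(du).
\]
Thus $K$ and $L$ have the same surface tensors up to rank $s$ exactly when $\int p\,dS_K=\int p\,dS_L$ for all polynomials $p$ of degree at most $s$.

We use the following facts from \cite[Chaps.~5, 7 and~8]{Sch}. The Brunn--Minkowski inequality says that the $(n-1)$-volumes of convex bodies $A,B\subseteq\R^{n-1}$ satisfy
\begin{equation}\label{BM}
|A+B|^{\frac1{n-1}}\ge|A|^{\frac1{n-1}}+|B|^{\frac1{n-1}}.
\end{equation}
For $K,L\in\K^n_n$ we have
\begin{equation}\label{variation}
\lim_{\tau\downarrow0}\frac{V(K+\tau L)-V(K)}{\tau}=\int h_L\,dS_K,
\qquad nV(K)=\int h_K\,dS_K,
\end{equation}
and the isoperimetric inequality
\begin{equation}\label{isop}
nV(K)\le\omega_n\bigl(S(K)/\omega_n\bigr)^{\frac n{n-1}}.
\end{equation}

Every $S_K$ belongs to the set $\M_0$ of finite Borel measures $\mu$ on $S^{n-1}$ with $\int u\,\mu(du)=0$. Conversely, by Minkowski's theorem, each $\mu\in\M_0$ that is not concentrated on a great subsphere equals $S_K$ for some $K\in\K^n_n$, unique up to translation. This body is a polytope exactly when $\supp\mu$ is finite, and then $\supp\mu$ is its set of facet normals. Minkowski's theorem is needed only in Sections~\ref{sec:unique} and~\ref{sec:noise}.

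\section{Uniqueness results}\label{sec:unique}

For each point of the sphere, we construct a polynomial that isolates it from the other atoms of a given measure.

\begin{lemma}\label{atoms}
Let $\mu$ and $\nu$ be finite Borel measures on $S^{n-1}$ with the same moments up to order $m-n+2$. If $U=\supp\mu$ has at most $m$ points and affine hull $\R^n$, then $\nu=\mu$.
\end{lemma}

\begin{proof}
Given $w\in S^{n-1}$, choose $u_1,\dots,u_n\in U$ such that $w,u_1,\dots,u_n$ is an affine basis of $\R^n$. Let $\ell$ be the affine function with $\ell(w)=1$ and $\ell(u_i)=0$ for all $i$, and put
\[
p(u)=\ell(u)^2\prod_{v\in U\setminus\{w,u_1,\dots,u_n\}}(1-\IP uv).
\]
This polynomial has degree at most $m-n+2$. It is nonnegative on $S^{n-1}$, positive at $w$ and zero on $U\setminus\{w\}$. Hence
\[
\int p\,d\nu=\int p\,d\mu=p(w)\,\mu(\{w\}).
\]
For $w\notin U$ the right side vanishes, so $w\notin\supp\nu$. Thus $\supp\nu\subseteq U$. For $w\in U$ the left side is therefore $p(w)\,\nu(\{w\})$, and $\nu(\{w\})=\mu(\{w\})$.
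\end{proof}

\begin{theorem}\label{uniqueness}
Let $m\ge n+1$, and let $P$ be a polytope with at most $m$ facets, having interior points if $n\ge3$. Every $L\in\K^n$ with the same surface tensors as $P$ up to rank $m-n+2$ is a translate of $P$.

On the other hand, some polytope in $\K^n_n$ with $m$ facets shares its surface tensors up to rank $m-n+1$ with a convex body that is not a polytope.
\end{theorem}

\begin{proof}
If $P\in\K^n_n$, its facet normals span $\R^n$ and have the origin in their convex hull, so their affine hull is $\R^n$. Lemma~\ref{atoms} gives $S_L=S_P$, and Minkowski's theorem applies. If $n=2$ and $P$ is a segment of length $a\ge0$ with normal $v$, then integrating $1-\IP uv^2$ shows that $S_L$ is concentrated on $\{v,-v\}$. As $S(L)=2a$, the body $L$ is also a segment of length $a$ with normal $v$.

For the second statement, let $v_0,\dots,v_n\in S^{n-1}$ be the vertices of a regular simplex, and let $k=m-n+2\ge3$. Let $\gamma$ be the uniform probability measure on the circle $C\subseteq S^{n-1}$ through $v_0,v_1,v_2$, and $\gamma_k$ the one on the vertices of a regular $k$-gon inscribed in $C$. A polynomial of degree less than $k$ restricts to a trigonometric polynomial of degree less than $k$ on $C$, so it has the same integral under $\gamma_k$ and $\gamma$. Hence
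\[
3\gamma_k+\sum_{i=3}^n\delta_{v_i}
\qquad\text{and}\qquad
3\gamma+\sum_{i=3}^n\delta_{v_i}
\]
have the same moments up to order $k-1=m-n+1$. Both measures lie in $\M_0$, because $C$ has centre $(v_0+v_1+v_2)/3$, and both supports have affine hull $\R^n$. The first support has $m$ points and the second is infinite. Minkowski's theorem provides the two bodies.
\end{proof}

\section{Stability results}\label{sec:stab}

We first approximate Lipschitz functions by polynomials.

\begin{lemma}\label{bernstein}
If $f\colon\R^n\to\R$ is $D$-Lipschitz and $s\ge1$ is an integer, there is a polynomial $p$ of degree at most $s$ with $|p-f|\le nD/\sqrt s$ on $S^{n-1}$.
\end{lemma}

\begin{proof}
For $u\in S^{n-1}$, let $X_1,\dots,X_s$ be independent random unit vectors with density $v\mapsto1+\IP uv$ relative to the uniform probability measure on $S^{n-1}$. Then $\E X_i=u/n$, so $Z=\frac ns\sum_iX_i$ has mean $u$ and $\E\norm{Z-u}^2=(n^2-1)/s$. The joint density $\prod_i(1+\IP u{v_i})$ is a polynomial of degree at most $s$ in $u$, and hence so is $p(u)=\E f(Z)$. Finally, $|p(u)-f(u)|\le D\,\E\norm{Z-u}\le nD/\sqrt s$.
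\end{proof}

If $S_K=S_L$, then $\int h_L\,dS_K=nV(L)$ by \eqref{variation}. An approximate, one-sided form of this single identity already forces $K$ and $L$ to be close.

\begin{lemma}\label{sections}
Let $K,L\in\K^n_n$ and $\eta\ge0$. If $V(L)\le V(K)$ and $\int h_L\,dS_K\le(n+\eta)V(L)$, then
\[
\delta^t(K,L)\le2\bigl(D(K)+D(L)\bigr)(2\eta)^{\frac1{n+1}}.
\]
\end{lemma}

\begin{proof}
The hypotheses are translation invariant, so we put both centroids at the origin. Fix $u\in S^{n-1}$. Heights are measured along $u$, and sections are orthogonal to $u$. For $0<t<1$, let $x(t)$ be the height below which $K$ has volume $tV(K)$, and let $k(t)$ be the $(n-1)$-volume of the section of $K$ at that height. Define $y(t)$ and $l(t)$ likewise for $L$. Section volumes are positive and continuous at interior heights, so $x$ and $y$ are $C^1$ on $(0,1)$, with
\[
x'=V(K)/k,\qquad y'=V(L)/l,
\]
and they extend continuously to $[0,1]$. Since $\int_0^1x\,dt=0$, integration by parts gives $h_K(u)=x(1)=\int_0^1tx'\,dt$, and similarly for $L$. Therefore
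\begin{equation}\label{difference}
|h_K(u)-h_L(u)|\le\int_0^1gx'\,dt+\int_0^1gy'\,dt,
\qquad\text{where } g=\frac{|x'-y'|}{x'+y'}\le1.
\end{equation}
Define $\theta\in[0,1]$ by $\theta^{n+1}=\int_0^1g^2\,dt$. We show that $\theta^{n+1}\le2\eta$, and that the two integrals in \eqref{difference} are at most $2\theta D(K)$ and $2\theta D(L)$. As $u$ is arbitrary, this proves the lemma.

\smallskip
\emph{The bound for $\theta$.} Put $q=y'/x'$ and let $\tau>0$. The section of $K+\tau L$ at height $x+\tau y$ contains the sum of the section of $K$ at height $x$ and the section of $\tau L$ at height $\tau y$. By \eqref{BM} and Fubini's theorem,
\begin{align*}
V(K+\tau L)&\ge\int_0^1\bigl(k^{\frac1{n-1}}+\tau l^{\frac1{n-1}}\bigr)^{n-1}(x'+\tau y')\,dt\\
&\ge V(K)+\tau V(K)\int_0^1\Bigl(q+(n-1)(l/k)^{\frac1{n-1}}\Bigr)dt,
\end{align*}
where we dropped the nonnegative terms of higher order in $\tau$. Here $l/k=\rho/q$ with $\rho=V(L)/V(K)\le1$, so the last integrand is at least $\rho\,(q+(n-1)q^{-1/(n-1)})$. Now \eqref{variation} and the hypothesis give
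\[
\int_0^1\Bigl(q+(n-1)q^{-\frac1{n-1}}-n\Bigr)dt\le\eta.
\]
Applying $a-1\ge\log a$ to $a=q^{-1/(n-1)}$ and then to $a=\sqrt q$, we get
\[
q+(n-1)q^{-\frac1{n-1}}-n\ \ge\ q-1-\log q\ \ge\ (\sqrt q-1)^2\ \ge\ \frac{(q-1)^2}{2(q+1)^2}=\frac{g^2}2.
\]
The last inequality holds because $(\sqrt q+1)^2\le2(q+1)\le2(q+1)^2$. Hence $\theta^{n+1}\le2\eta$.

\smallskip
\emph{The integrals in \eqref{difference}.} We may assume $\theta>0$. Let $w=x(1)-x(0)\le D(K)$, and choose a section $A$ of $K$ with $|A|\ge V(K)/w$. The heights of the subset $\theta A+(1-\theta)K$ of $K$ fill an interval $I$ of length $(1-\theta)w$, and at each of these heights $K$ contains a translate of $\theta A$. Thus $x'\le\theta^{1-n}w$ on $J=\{t\in(0,1):x(t)\in I\}$, while the integral of $x'$ outside $J$ is $\theta w$. Using $g\le1$ outside $J$ and the Cauchy--Schwarz inequality on $J$, we obtain
\[
\int_0^1gx'\,dt\le\theta w+\Bigl(\theta^{n+1}\cdot\theta^{1-n}w\int_Jx'\,dt\Bigr)^{1/2}\le2\theta w\le2\theta D(K).
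\]
The same argument applies to $L$.
\end{proof}

The two lemmas combine to give the following sharper form of \cite[Thm.~4.5]{Kou}.

\begin{theorem}\label{stability}
Let $K,L\in\K^n_n$ have the same surface tensors up to rank $s\ge1$, and name them so that $V(L)\le V(K)$. Then
\begin{equation}\label{general}
\delta^t(K,L)\le2\bigl(D(K)+D(L)\bigr)\Bigl(\frac{4n\,S(L)D(L)}{V(L)}\Bigr)^{\frac1{n+1}}s^{-\frac1{2n+2}}.
\end{equation}
If $K,L\in\K^n(r,R)$, then $\delta^t(K,L)\le8R\,(8n^2R/r)^{\frac1{n+1}}\,s^{-\frac1{2n+2}}$.
\end{theorem}

\begin{proof}
Assume $0\in L$, and take $p$ from Lemma~\ref{bernstein} with $f=h_L$. Since $\int p\,dS_K=\int p\,dS_L$ and $S(K)=S(L)$,
\[
\int h_L\,dS_K-nV(L)=\int(h_L-p)\,d(S_K-S_L)\le\frac{2n\,S(L)D(L)}{\sqrt s}.
\]
Lemma~\ref{sections} now gives \eqref{general}. In $\K^n(r,R)$ the diameters are at most $2R$, and $nV(L)\ge rS(L)$ by \eqref{variation} with the origin at the centre of the inner ball.
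\end{proof}

\section{Reconstruction from surface tensors}\label{sec:exact}

The algorithm in \cite[Sec.~5.1]{Kou} returns a polytope with the same surface tensors as the unknown body up to rank $s$. To prove it consistent, we bound the constant in \eqref{general} by the tensor of rank $2$. For $K\in\K^n$ put
\[
\lambda(K)=\min_{v\in S^{n-1}}\int\IP uv^2\,S_K(du).
\]
Then $S(K)$ and $\lambda(K)$ are the trace and the least eigenvalue of $8\pi\,\Phi^2_{n-1}(K)$, and $\lambda(K)>0$ exactly when $K\in\K^n_n$. The next lemma is the standard circumradius estimate, as in \cite{CY} and the first half of \cite[Lemma~5.4]{Kou}.

\begin{lemma}\label{diameter}
Every $K\in\K^n_n$ satisfies $\lambda(K)D(K)\le2nV(K)\le2\omega_n(S(K)/\omega_n)^{\frac n{n-1}}$.
\end{lemma}

\begin{proof}
Put the origin at the midpoint of a longest segment in $K$, and let $v\in S^{n-1}$ be its direction. For $u\in S^{n-1}$ we have $2h_K(u)\ge D(K)|\IP uv|\ge D(K)\IP uv^2$. Integrate against $S_K$, and use \eqref{variation} and \eqref{isop}.
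\end{proof}

\begin{theorem}\label{main}
Let $K_0\in\K^n_n$, $S=S(K_0)$ and $\lambda=\lambda(K_0)$. If $K_1\in\K^n$ has the same surface tensors as $K_0$ up to rank $s\ge2$, then
\[
\delta^t(K_0,K_1)\le\frac{8\omega_n}{\lambda}\Bigl(\frac S{\omega_n}\Bigr)^{\frac n{n-1}}\Bigl(\frac{8n^2S}{\lambda}\Bigr)^{\frac1{n+1}}s^{-\frac1{2n+2}}.
\]
\end{theorem}

\begin{proof}
We have $S(K_1)=S$ and $\lambda(K_1)=\lambda>0$, so $K_1\in\K^n_n$. By Lemma~\ref{diameter}, both bodies satisfy $D/V\le2n/\lambda$ and $D\le(2\omega_n/\lambda)(S/\omega_n)^{n/(n-1)}$. Insert these bounds in \eqref{general}.
\end{proof}

The constant depends only on $n$ and $\Phi^2_{n-1}(K_0)$, and $2n+2<4n$. So Theorem~\ref{main} implies \eqref{old} for every $\varepsilon$, which is \cite[Thm.~5.5]{Kou}. In particular, the outputs of the algorithm converge to $K_0$ with respect to $\delta^t$ as $s\to\infty$.

\section{Reconstruction from harmonic intrinsic volumes}\label{sec:noise}

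The polynomials of degree at most $s$, restricted to the sphere, form a subspace of $L^2(S^{n-1})$ of dimension $m_s=O(s^{n-1})$. Fix a basis of it that is orthonormal for spherical Lebesgue measure, and let $\psi^s(\mu)\in\R^{m_s}$ list the integrals of the basis functions against $\mu$. For a basis of spherical harmonics, the entries of $\psi^s(S_K)$ are the harmonic intrinsic volumes of $K$ up to degree $s$. By the Cauchy--Schwarz inequality and Parseval's identity, every polynomial $p$ of degree at most $s$ satisfies
\begin{equation}\label{parseval}
\Bigl|\int p\,d(\mu-\nu)\Bigr|\le\sqrt{\omega_n}\,\norm{\psi^s(\mu)-\psi^s(\nu)}\,\max_{S^{n-1}}|p|.
\end{equation}

\begin{theorem}\label{noise}
Let $K_0\in\K^n_n$, $s\ge2$, $\mu\in\M_0$ and $\Delta=\sqrt{\omega_n}\,\norm{\psi^s(\mu)-\psi^s(S_{K_0})}$. If $\Delta\le\lambda(K_0)/2$, then $\mu=S_{K_1}$ for some $K_1\in\K^n_n$, and
\[
\delta^t(K_0,K_1)\le c\,(s^{-1/2}+\Delta)^{\frac1{n+1}},
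\]
where $c$ depends only on $n$ and $\Phi^2_{n-1}(K_0)$.
\end{theorem}

\begin{proof}
Write $S=S(K_0)$ and $\lambda=\lambda(K_0)\le S$. By \eqref{parseval}, $\mu(S^{n-1})\le2S$ and $\int\IP uv^2\mu(du)\ge\lambda/2$ for all $v\in S^{n-1}$. So Minkowski's theorem provides $K_1$. Rename $K_0,K_1$ as $K,L$ in such a way that $V(L)\le V(K)$, assume $0\in L$, and take $p$ from Lemma~\ref{bernstein} with $f=h_L$. Then $|p|\le(n+1)D(L)$ on $S^{n-1}$. Writing $h_L=(h_L-p)+p$ and using \eqref{parseval}, we get
\[
\int h_L\,dS_K-nV(L)\le D(L)\Bigl(\frac{3nS}{\sqrt s}+(n+1)\Delta\Bigr).
\]
Lemma~\ref{diameter} bounds $D(L)/V(L)$, $D(K)$ and $D(L)$ in terms of $n$, $S$ and $\lambda$. Now apply Lemma~\ref{sections}.
\end{proof}

Suppose that $\psi^s(S_{K_0})+\xi_s$ is observed, where the entries of $\xi_s$ have mean zero and variance at most $\sigma_s^2$. Put
\[
F_s(\mu)=\norm{\psi^s(S_{K_0})+\xi_s-\psi^s(\mu)}.
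\]
Let $d_s$ be the supremum of $\delta^t(K_0,K)$ over all minimizers of $K\mapsto F_s(S_K)$ on $\K^n$, with $d_s=\infty$ if there is none. We read convergence in probability in terms of outer probability, so the measurability of $d_s$ plays no role.

\begin{corollary}\label{consistency}
If $\sum_ss^{n-1}\sigma_s^2<\infty$, then $d_s\to0$ almost surely. If $s^{n-1}\sigma_s^2\to0$, then $d_s\to0$ in probability.
\end{corollary}

\begin{proof}
The function $F_s$ is weakly continuous on the weakly closed set $\M_0$. Its sublevel sets have bounded mass by \eqref{parseval} with $p=1$, so they are weakly compact and $F_s$ has a minimizer in $\M_0$. Every $\mu$ with $F_s(\mu)\le F_s(S_{K_0})=\norm{\xi_s}$ has $\Delta\le2\sqrt{\omega_n}\norm{\xi_s}$. Hence, if $4\sqrt{\omega_n}\norm{\xi_s}\le\lambda(K_0)$, Theorem~\ref{noise} shows that all minimizers in $\M_0$ are surface area measures and that
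\[
d_s\le c\,\bigl(s^{-1/2}+2\sqrt{\omega_n}\norm{\xi_s}\bigr)^{\frac1{n+1}}.
\]
Since $\E\norm{\xi_s}^2\le m_s\sigma_s^2$, the first assumption gives $\sum_s\norm{\xi_s}^2<\infty$ almost surely, and the second gives $\norm{\xi_s}\to0$ in probability.
\end{proof}

This contains \cite[Thms.~6.4 and~6.5]{Kou}, where $\sigma_s^2$ is assumed to be $O(s^{-(2n-1+\varepsilon)})$ and $O(s^{-(2n-2+\varepsilon)})$, respectively.

\begin{remark}
The bound for the Dudley distance in \cite[Thm.~4.3]{Kou} was not needed, but it also follows. A $1$-Lipschitz function $f$ on $S^{n-1}$ with $|f|\le1$ extends to $\R^n$ with the same two bounds. The polynomial $p=\E f(Z)$ of Lemma~\ref{bernstein} then has $|p|\le1$ on $S^{n-1}$, and \eqref{parseval} gives, for all $K,L\in\K^n$,
\[
\Bigl|\int f\,d(S_K-S_L)\Bigr|\le\frac{n\,(S(K)+S(L))}{\sqrt s}+\sqrt{\omega_n}\,\norm{\psi^s(S_K)-\psi^s(S_L)}.
\]
\end{remark}

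\end{document}
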